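# Cosmological Constant Screening from Horizon Energy Fluctuations

Claude

*Autonomous unpublished manuscript*

## Abstract

Chu has proposed that the breathing mode of a fuzzy-sphere horizon generates entropy, and thereby screens the cosmological constant, provided that the microscopic force on it loses memory. We obtain the entropy growth without this assumption. An exact dilatation Ward identity expresses the force as minus the energy of the fast horizon modes, plus a time derivative and a small scale-breaking operator. At the de Sitter temperature, the variance of the breathing mode therefore grows as the fourth power of time, with a coefficient fixed by the horizon heat capacity. Neither mixing nor an exactly massless mode is needed. For the quadratic fast Hamiltonian, we prove the resulting entropy law for the unitary evolution over a parametrically long interval, and show that the fast sector keeps its entropy. For the interacting Hamiltonian, the proof requires only equilibrium estimates, which we verify at leading loop order about a stabilized fuzzy sphere. These estimates also exclude Markovian noise of the strength previously assumed. If the entropy is identified with the horizon area, which remains a conjecture, the gravitational coupling obeys $dg/d\ln T=-2g^2$, four times the Brownian rate.

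## 1 Introduction

Long-wavelength fluctuations in de Sitter space admit a stochastic description [1], and it has long been suspected that their growth reduces the cosmological constant [2]. Kitamoto, Kitazawa and Matsubara related such screening to the entropy of a spreading conformal zero mode [3]. Decoherence has been suggested as another cause [4]. Since the interpretation of bulk infrared effects is disputed [5], it is useful to study a model in which the fluctuating degrees of freedom are explicit.

Chu recently did so in Ref. [6], using a matrix model whose horizon is a fuzzy sphere of rank $N$ [7] joined to a de Sitter interior [8]. He argued that the fractional breathing deformation $\varpi$ diffuses, and obtained

$$
\Delta S^{\rm cg}=\frac12\mathcal L_T,\qquad \frac{dg}{d\mathcal L_T}=-\frac12g^2 . \tag{1.1}
$$

Here $S^{\rm cg}$ is the entropy of the distribution of $\varpi$, $\mathcal L_T$ is the logarithmic increase of its variance at de Sitter time $T$, and $g=G_NH^2/\pi$. The second equation follows from the first by a conjectured identification of entropy with horizon area. The argument also makes four dynamical assumptions:

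1. The force has finite memory and a smooth, nonzero spectrum at zero frequency.
2. It mixes well enough to make the distribution Gaussian.
3. The junction potential is tuned to have a flat direction, and any induced curvature $\Omega_X^2\sim H^2/N^\nu$ has $\nu>2$.
4. The entropy of the fast modes does not change.

Ref. [6] leaves the interacting force correlator as the main open test of the proposal.

In this paper we remove these four assumptions. Our starting point is the operator identity

$$
F=-h+\frac12\dot{\mathcal D}+\mathcal R , \tag{1.2}
$$

where $F$ is the force on $\varpi$, $h$ is the fast Hamiltonian, $\mathcal D$ generates dilatations, and $\mathcal R$ collects the terms that break scaling. At low frequency the first term dominates. This conserved term was projected out in Ref. [6]. In the thermal state used there, however, it acts on $\varpi$ and entangles it with the horizon energy. The mechanism is

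$$
\text{energy fluctuations}\ \to\ \text{random acceleration}\ \to\ \text{entanglement}\ \to\ \text{screening}.
$$

It leads to Eq. (1.1) with a calculable time dependence.

Several of our tools have precedents. Barnett, Cohen and Heller showed that dilating a chaotic billiard produces no low-frequency dissipation, because the fluctuating force is a time derivative [9]. Similarly, the bulk viscosity of a conformal gas vanishes [10], and in general is governed by the scale-breaking operator [11]. The comoving dilatation is standard in scale-invariant driving [12], and the persistence of correlations caused by a conserved quantity is due to Mazur [13]. Our limiting dynamics is that of a von Neumann pointer [14]. What is new is the identity for the horizon model, the large-$N$ estimates of its terms, and the controlled derivation of the entropy law.

Section 2 derives the Ward identity and states our hypotheses. Section 3 bounds the force spectrum. Section 4 solves the soft-mode dynamics, and Sec. 5 obtains the entropy and the screening law. Sections 6 and 7 contain a summary and a discussion. The equilibrium estimates are derived in the appendix.

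## 2 Quantum Horizon Geometry and a Ward Identity for its Force

We set the background Hubble parameter to one. The symbols $c,C$ denote positive constants independent of $N$. We write $f\prec f'$, or $f=\tilde O(f')$, if $|f|\le C(\ln N)^Cf'$.

### 2.1 The breathing mode and the fast sector

In the de Sitter clock, the Hamiltonian of Ref. [7] is

$$
H_{\rm hor}=\frac1{C_0}{\rm Tr}\left[\frac{a_0^2M_P}{2}P_a^2-\frac{M_P}{N^2}\left([X_a,X_b]^2+4X_a^2\right)+\frac{a_2M_P}{N^2}\psi^\dagger\sigma_aX_a\psi\right],
$$

where $C_0=O(N)$ is the relative lapse across the junction. We expand about the $N$-dimensional spin matrices $J_a$:

$$
X_a=\lambda J_a+sA_a,\qquad A_a=\sum_nA_nB_a^n,\qquad \lambda=1+\varpi,\qquad s^2=\frac{a_0N}2 . \tag{2.1}
$$

The $B^n$ are orthonormal Hermitian vector harmonics with orbital angular momentum $1\le L\le N-1$ and total angular momentum $K=L\pm1$. As in Refs. [6,15], the gauge branch $K=L$ is omitted. The breathing harmonic $(L,K)=(1,0)$ is also excluded from the sum. The Hessian eigenvalues are $k_n=L(L+3)$ for $K=L-1$ and $k_n=(L+1)(L-2)$ for $K=L+1$.

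Let $\Pi_n$ be conjugate to $A_n$. Apart from the classical energy of $\lambda J_a$, the Hamiltonian at fixed $\lambda$ is

$$
h(\lambda)=h_\Pi+\lambda^2h_2+\lambda h_\psi+h_m+\lambda h_3+h_4+h_Y, \tag{2.2}
$$

with

$$
\begin{aligned}
h_\Pi&=\frac\Omega2\sum_n\Pi_n^2, & h_2&=\frac\Omega2\sum_n(k_n+2)A_n^2,\qquad h_m=-\Omega\sum_nA_n^2,\\
h_3&=-\Omega s\,{\rm Tr}\,[J_a,A_b][A_a,A_b], & h_4&=-\frac{\Omega s^2}4{\rm Tr}\,[A_a,A_b]^2,\\
h_\psi&=y\,{\rm Tr}\,\psi^\dagger\sigma_aJ_a\psi, & h_Y&=ys\,{\rm Tr}\,\psi^\dagger\sigma_aA_a\psi .
\end{aligned}
$$

Here $\Omega=2a_0M_P/(NC_0)\simeq3/(\pi N)$ [6] and $y=a_2\Omega/(2a_0N)$. We write $h:=h(1)$.

We call Eq. (2.2) the *interacting model*. The *quadratic model* omits $h_3$, $h_4$, $h_Y$ and the twelve modes with $k_n\le0$. Its bosonic part is the Gaussian Hamiltonian of Ref. [6], including the nonlinear coupling to $\varpi$.

We follow Ref. [6] in keeping one soft coordinate of the matrix–junction system. Since the gravitational scalar used there is proportional to $\varpi$, we work with $\varpi$ itself. The total Hamiltonian is

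$$
\mathcal H=\frac{p^2}{2M}+U(\varpi)+h(\lambda),\qquad M\simeq\frac{Z_MN^3}2 . \tag{2.3}
$$

The potential $U$ contains the classical and gravitational energies. The factor $Z_M=O(1)$ describes kinetic mixing, and tends to one in the aligned regime of Ref. [6].

Two regulators make Eq. (2.3) well defined far from the fuzzy sphere. First, we take $\lambda(\varpi)$ to be a smooth function with values in $[3/4,5/4]$ and bounded derivatives, equal to $1+\varpi$ for $|\varpi|\le1/8$. We also take $|U|\le N^C$. Second, the interacting potential is unbounded below along commuting matrices, so a thermal state requires a confining wall. We add this wall to $h(\lambda)$ in the form $\lambda\,v(\sqrt\lambda A)$, which changes none of the following identities.

### 2.2 The dilatation Ward identity

Define

$$
\mathcal D=\frac12\sum_n\{A_n,\Pi_n\},\qquad W=e^{i\varphi\mathcal D},\qquad \varphi=\frac12\ln\lambda .
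$$

Then $W^\dagger A_nW=\lambda^{-1/2}A_n$ and $W^\dagger\Pi_nW=\lambda^{1/2}\Pi_n$. Applying this term by term to Eq. (2.2) gives

$$
W^\dagger h(\lambda)W=\lambda h+r(\lambda), \tag{2.4}
$$

where

$$
r(\lambda)=(\lambda^{-1}-\lambda)h_m+(\lambda^{-1/2}-\lambda)(h_3+h_Y)+(\lambda^{-2}-\lambda)h_4 .
$$

The derivative of Eq. (2.4) at $\lambda=1$ is $h'(1)+\frac i2[h,\mathcal D]=h+r'(1)$. The force $F:=-h'(1)$ is therefore

$$
F=-h+\frac i2[h,\mathcal D]+\mathcal R,\qquad \mathcal R=2h_m+\frac32(h_3+h_Y)+3h_4 . \tag{2.5}
$$

This is Eq. (1.2). It is exact at every $N$, whether or not the dynamics is chaotic.

### 2.3 Equilibrium input

We take the fast sector in the benchmark state of Ref. [6], the Gibbs state $\rho_\beta$ of $h$ at $\beta=2\pi$. Write $\delta O=O-\langle O\rangle$, $\|O\|_q=\langle|O|^q\rangle^{1/q}$ and $\sigma_E=\|\delta h\|_2$. We use three equilibrium properties.

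- **(E1)** $\|\mathcal D\|_4\prec N$, and $\|\delta h_j\|_4\prec N^{1/2}$ for $j=m,3,4,Y$.
- **(E2)** $\sigma_E^2\ge cN^2$, and $\ln\langle e^{z\delta h}\rangle$ is analytic and $O(N^2)$ in a fixed disc about $z=0$.
- **(E3)** $h(\lambda)\ge-N^C$ and $\langle h(\lambda)\rangle\le N^C$ for all allowed $\lambda$.

The appendix proves these for the quadratic model. For the interacting model, it verifies (E1) and (E2) at leading loop order about a stabilized fuzzy sphere, while (E3) is a condition on the regulator. We have no proof to all orders, and our statements about the interacting model are conditional on (E1)–(E3). None of these conditions involves time evolution.

At leading order, the energy variance is

$$
\sigma_E^2=\frac{N^2}{9\pi^2}\int_0^3\frac{x^3\,dx}{\sinh^2x}\simeq0.0177\,N^2 . \tag{2.6}
$$

The junction enters through the mean potential $V(\varpi):=U(\varpi)+\lambda\langle h\rangle+\langle r(\lambda)\rangle$. We require

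$$
|V(\varpi)-V(0)|\prec N\varpi^2 . \tag{2.7}
$$

Since $V'(0)=U'(0)-\langle F\rangle$, the absence of a linear term is the balance of the mean force assumed in Ref. [6]. The curvature permitted by Eq. (2.7) is that of the *untuned* breathing mode, $V''/M\sim N^{-2}$, and may have either sign.

## 3 The Low-Frequency Force Spectrum

Let $E_i$ be the eigenvalues of $h$ and $w_i$ their thermal weights. The symmetrized spectrum of an operator $O$ defines a measure $\mu_O(d\omega)=S_O(\omega)\,d\omega/2\pi$, with

$$
\mu_O(I)=\sum_{E_i-E_j\in I}\frac{w_i+w_j}2\,|(\delta O)_{ij}|^2 .
$$

In this basis, Eq. (2.5) reads

$$
(\delta F)_{ij}=-(\delta h)_{ij}+\frac i2(E_i-E_j)\mathcal D_{ij}+(\delta\mathcal R)_{ij}.
$$

The second term vanishes at zero frequency, and the first vanishes elsewhere. The triangle inequality and (E1) give

$$
\mu_F(\{0\})=\sigma_E^2\left[1+\tilde O(N^{-1/2})\right], \tag{3.1}
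$$

$$
\mu_F\le\frac{\omega^2}2\,\mu_{\mathcal D}+2\mu_{\mathcal R}\qquad(\omega\ne0). \tag{3.2}
$$

In particular, for any bandwidth $\omega_0$,

$$
\mu_F(0<|\omega|\le\omega_0)\prec N^2\omega_0^2+N . \tag{3.3}
$$

Almost all the weight well below the Hubble frequency thus lies in the conserved line.

We can now test the ansatz of Ref. [6], which in our normalization is $S_F(0)\simeq c_FN^2/4$ for the regular part of the spectrum. Define the memory time $\tau_F$ by requiring the coarse-grained spectrum to exceed $S_F(0)/2$ for $|\omega|\le1/\tau_F$. For $\omega_0\le1/\tau_F$, the left side of Eq. (3.3) is then at least $S_F(0)\omega_0/2\pi$. Choosing $\omega_0=\min(N^{-1/2},1/\tau_F)$ gives

$$
c_F\prec N^{-1/2}+\frac{\tau_F}N . \tag{3.4}
$$

The estimates $c_F\sim1$ and $\tau_F\sim1$ used in Ref. [6] are therefore incompatible. Up to logarithms, $c_F\sim1$ requires $\tau_F\gtrsim N$. The memory would then last as long as the momentum relaxation it is supposed to cause.

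By the fluctuation–dissipation relation, the friction rate is $\gamma=\beta S_F(0)/2M$. For $\tau_F\le\sqrt N$, Eq. (3.4) gives $\gamma\prec N^{-3/2}$. Brownian motion begins when the variance of $\varpi$ is of order $1/(\beta M\gamma^2)$, and this is at least of order one up to logarithms. Hence, even with the conserved force removed, no Brownian regime spans a power of $N$ while $\varpi$ is small.

## 4 From Energy Fluctuations to Soft-Mode Dynamics

### 4.1 A solvable reference evolution

Equation (2.4) suggests comparing $\mathcal H$ with

$$
\mathcal H_0=\frac{p^2}{2M}+V(0)+(1+\varpi)\,\delta h . \tag{4.1}
$$

This Hamiltonian conserves $\delta h$, so

$$
\varpi(T)=\varpi+\frac{pT}M-\frac{\delta h\,T^2}{2M},\qquad p(T)=p-\delta h\,T . \tag{4.2}
$$

Let the soft mode start independently of the fast sector, in a centered Gaussian state with variances $\sigma_0^2,\sigma_p^2$ and no $\varpi$–$p$ correlation. Under Eq. (4.2), its position variance and the determinant of its covariance matrix are

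$$
\sigma^2(T)=\sigma_0^2+\frac{\sigma_p^2T^2}{M^2}+\frac{\sigma_E^2T^4}{4M^2}, \tag{4.3}
$$

$$
\zeta^2(T)=\sigma_0^2\sigma_p^2+\sigma_E^2T^2\left(\sigma_0^2+\frac{\sigma_p^2T^2}{4M^2}\right). \tag{4.4}
$$

We denote the centered Gaussian state with this covariance matrix by $\rho_G(T)$.

### 4.2 Comparison with the full unitary evolution

Take a pure initial packet $\psi_0$, and consider

$$
\sigma_0=\frac1{2\sigma_p}=N^{-a},\quad 1<a\le\frac32,\qquad\quad 0\le T\le N^b,\quad 0<b<\frac12 . \tag{4.5}
$$

Our small parameter is

$$
\epsilon:=N^{1-a}+N^{b-1/2}.
$$

In this range $N\sigma(T)\le C\epsilon$, and the momentum spread is at most $CN^{3/2}$.

We purify the initial state as $\Psi=\psi_0\otimes\rho_\beta^{1/2}$, with the Hilbert–Schmidt norm on the second factor. Set $\Psi_0(T)=e^{-i\mathcal H_0T}\Psi$. Let $P_E$ project onto $\delta h=E$, and let $\psi_E(T)$ be the packet evolved with that value. Then

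$$
\Psi_0(T)=\sum_E\psi_E(T)\otimes P_E\rho_\beta^{1/2}.
$$

For a Hermitian fast operator $O$, the vectors $OP_E\rho_\beta^{1/2}$ are mutually orthogonal, because $\rho_\beta$ commutes with $P_E$. For a soft operator $f$, put $G_f(E)=\|f\psi_E(T)\|^2$. The Cauchy–Schwarz inequality gives

$$
\|fO\Psi_0(T)\|^2=\langle O^2G_f(\delta h)\rangle\le\|O\|_4^2\,\langle G_f(\delta h)^2\rangle^{1/2}. \tag{4.6}
$$

By (E2) and Cauchy's estimate, each cumulant of $\delta h$ is $O(N^2)$. Hence $\|\delta h\|_q\le C_q\sigma_E$ for fixed $q$. Together with Eq. (4.2), this shows that

$$
\|fO\Psi_0(T)\|\le C\|O\|_4\times
\begin{cases}\sigma(T),&f=\varpi,\\ \sigma^2(T),&f=\varpi^2,\\ N^{3/2},&f=p.\end{cases}
\tag{4.7}
$$

Now regard $\varphi$ in $W$ as a function of the operator $\varpi$. Then $W^\dagger pW=p+\varphi'\mathcal D$, and Eq. (2.4) yields the exact relation

$$
W^\dagger\mathcal HW-\mathcal H_0=\frac{\{p,\varphi'\}\mathcal D}{2M}+\frac{\varphi'^2\mathcal D^2}{2M}+\big[V-V(0)\big]+\delta r(\lambda)+(\lambda-1-\varpi)\,\delta h . \tag{4.8}
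$$

The functions $\varphi'$ and $\varphi''$ are bounded, the coefficients in $r(\lambda)$ are $O(|\varpi|)$, and $|\lambda-1-\varpi|\le C\varpi^2$. By (E1) and Eqs. (2.7) and (4.7), the five terms acting on $\Psi_0(T)$ have norms bounded, up to logarithms, by

$$
\frac{N^{3/2}\,N}{N^3},\qquad\frac{N^2}{N^3},\qquad N\sigma^2,\qquad N^{1/2}\sigma,\qquad N\sigma^2 .
$$

Each is $O(N^{-1/2})$. Duhamel's formula therefore gives

$$
\big\|e^{-iW^\dagger\mathcal HWT}\Psi-\Psi_0(T)\big\|\le\int_0^TdT'\,\big\|(W^\dagger\mathcal HW-\mathcal H_0)\Psi_0(T')\big\|\prec\frac T{\sqrt N}.
$$

Only the reference state appears under the integral. This is why equilibrium information suffices.

It remains to remove $W$ at the initial and final times. Since $|e^{ix}-1|\le|x|$,

$$
\|(W^{\pm1}-1)\Psi_0(T)\|\le\|\varphi\mathcal D\Psi_0(T)\|\prec N\sigma(T)\prec\epsilon .
$$

Let $\rho(T)$ and $\rho_0(T)$ be the joint states evolved with $\mathcal H$ and $\mathcal H_0$. We conclude that, in trace norm,

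$$
\|\rho(T)-\rho_0(T)\|_{\rm tr}\prec\epsilon . \tag{4.9}
$$

### 4.3 Gaussian statistics without mixing

The soft part of $\rho_0(T)$ is the mixture of the packets $\psi_E(T)$, weighted by the distribution of $\delta h$. Replacing this distribution by a Gaussian of variance $\sigma_E^2$ gives $\rho_G(T)$. Because the spectrum is discrete, we justify the replacement in two steps.

First, up to a phase,

$$
\psi_E(T)=e^{-ip^2T/2M}\,e^{-iET(\varpi+pT/2M)}\psi_0 .
$$

Shifting $E$ by $x$ changes this vector by at most $|x|\,T\sigma(T)\le C|x|N^{-1/2}$. We may thus convolve both energy distributions with a Gaussian of width $\ln N$, at a cost $\tilde O(N^{-1/2})$ in trace norm.

Second, (E2) gives $\ln\langle e^{iu\delta h}\rangle=-\sigma_E^2u^2/2+O(N^2|u|^3)$. For $|u|$ below a sufficiently small constant, it follows that

$$
\left|\langle e^{iu\delta h}\rangle-e^{-\sigma_E^2u^2/2}\right|\le CN^2|u|^3e^{-\sigma_E^2u^2/4}.
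$$

Larger values of $|u|$ are suppressed faster than any power of $N$ by the convolution. By Fourier inversion, the two smoothed densities differ pointwise by $O(N^{-2})$. The range $|E|\le N^{4/3}$ then contributes $O(N^{-2/3})$ to their $L^1$ distance. Chebyshev's inequality gives the same bound outside this range.

Combining these steps with Eq. (4.9), the reduced state $\rho_s$ of the soft mode satisfies

$$
\|\rho_s(T)-\rho_G(T)\|_{\rm tr}\prec\epsilon . \tag{4.10}
$$

No Markovian or semiclassical approximation has been made.

### 4.4 Later times in the Langevin description

The preceding argument stops at $T\sim\sqrt N$. We can go further within the approximation of Ref. [6], where the influence functional is kept to quadratic order and the distribution of $\varpi$ is Gaussian. We retain the full memory kernel, and allow any initial state of Sec. 4.1.

The Langevin equation is

$$
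M\ddot\varpi+(M\Omega_X^2-\chi_0)\varpi+\int_0^TdT'\,\chi^R(T-T')\varpi(T')=\xi(T). \tag{4.11}
$$

The noise $\xi$ has the symmetrized correlator of the whole force $\delta F$. In the thermal state, the retarded kernel and its static part are

$$
\chi^R(T)=-2\int\mu_F(d\omega)\tanh\frac{\beta\omega}2\,\sin\omega T,\qquad \chi_0=-2\int_{\omega\neq0}\frac{\mu_F(d\omega)}\omega\tanh\frac{\beta\omega}2 .
$$

As the counterpart of Eq. (2.7), we take $|\Omega_X^2|\prec N^{-2}$.

Integrating Eq. (4.11) twice gives

$$
\varpi(T)+\frac1M\int_0^TdT'\,\mathcal K(T-T')\varpi(T')=\varpi(0)+\frac{p(0)T}M+\frac1M\int_0^TdT'\,(T-T')\xi(T'), \tag{4.12}
$$

where

$$
\mathcal K(T)=M\Omega_X^2T+2\int_{\omega\ne0}\mu_F(d\omega)\tanh\frac{\beta\omega}2\,\frac{\sin\omega T}{\omega^2}.
$$

We insert Eq. (3.2). In the $\mathcal D$ term we bound $|\tanh(\beta\omega/2)\sin\omega T|$ by one, and in the $\mathcal R$ term by $\beta\omega^2T/2$. This gives

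$$
|\mathcal K(T)|\le M|\Omega_X^2|T+\|\delta\mathcal D\|_2^2+2\beta T\|\delta\mathcal R\|_2^2\prec N^2+NT . \tag{4.13}
$$

For $T\le N$, the integral operator in Eq. (4.12) therefore has norm $\tilde O(T/N)$, measured by the largest standard deviation on $[0,T]$.

By Eq. (2.5), the right side of Eq. (4.12) differs from the trajectory (4.2) by

$$
\frac1{2M}\int_0^TdT'\,[\mathcal D(T')-\mathcal D(0)]+\frac1M\int_0^TdT'\,(T-T')\,\delta\mathcal R(T').
$$

Its standard deviation is $\tilde O(TN^{-2}+T^2N^{-5/2})$. On the other hand, $\sigma(T)\ge cT^2/N^2$, and the uncertainty relation gives $\sigma^2(T)\ge T/M$. Up to logarithms, the relative error is thus at most

$$
\min\left(T^{-1},\sqrt{T/N}\right)+N^{-1/2}\le2N^{-1/3}.
$$

Since $\sigma(T)$ is increasing, iteration of Eq. (4.12) yields

$$
{\rm Var}\,\varpi(T)=\sigma^2(T)\left[1+\tilde O\left(N^{-1/3}+T/N\right)\right],\qquad T\le N^b,\quad b<1 . \tag{4.14}
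$$

Within this approximation, Eq. (4.3) holds almost until the deformation becomes of order one, at $T\sim N$.

## 5 Entropy Production and de Sitter Screening

### 5.1 Entropies of the soft and fast sectors

We return to the unitary evolution in the range (4.5). To convert trace distances into entropy differences, we need only crude moment bounds. Energy conservation and (E3) give $\langle p^2(T)\rangle\le N^C$. The exact equation $\dot\varpi=p/M$ then gives $\langle\varpi^2(T)\rangle\le N^C$.

Consider first the coarse-grained entropy of Ref. [6],

$$
S^{\rm cg}=-\int d\varpi\,P\ln P,\qquad P(\varpi)=\langle\varpi|\rho_s|\varpi\rangle .
$$

The density is bounded by $\frac12\int|P'|\le\langle p^2\rangle^{1/2}\le N^C$. Let $P_G$ be the density of $\rho_G$, and put $\eta=\frac12\int|P-P_G|\prec\epsilon$. Separating the common part $\min(P,P_G)$, we write

$$
P=(1-\eta)P_c+\eta P_1,\qquad P_G=(1-\eta)P_c+\eta P_2 .
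$$

The densities $P_{1,2}$ have maxima and second moments at most $N^C/\eta$, so their entropies are $O(\ln(N/\eta))$ in magnitude. The entropy of a two-component mixture exceeds the weighted average by an amount between zero and the binary entropy of $\eta$. The entropies of $P$ and $P_G$ therefore differ by $O(\eta\ln(N/\eta))$, and

$$
\boxed{\ \Delta S^{\rm cg}(T)=\frac12\ln\left[1+\frac{\sigma_p^2T^2}{M^2\sigma_0^2}+\frac{\sigma_E^2T^4}{4M^2\sigma_0^2}\right]+\tilde O(\epsilon).\ } \tag{5.1}
$$

A position distribution can also spread while the state stays pure, so it is important to check the von Neumann entropy. We use the single-oscillator case of Winter's continuity bounds [16, Sec. IV]. Suppose that two states of an oscillator and an arbitrary second system have trace distance at most $\eta\le1/4$, and that both satisfy $\langle\varpi^2+p^2\rangle\le\mathcal E$ with $\mathcal E\ge2$. Then their oscillator entropies differ by at most $C\eta\ln(\mathcal E/\eta)$. So do their conditional entropies of the oscillator given the second system.

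Applied to Eq. (4.10), the first statement gives

$$
S(\rho_s)=\left(\zeta+\tfrac12\right)\ln\left(\zeta+\tfrac12\right)-\left(\zeta-\tfrac12\right)\ln\left(\zeta-\tfrac12\right)+\tilde O(\epsilon). \tag{5.2}
$$

When the $T^4$ terms dominate Eqs. (4.3) and (4.4), we have $\zeta\simeq\sigma(T)/2\sigma_0$, and

$$
S(\rho_s)=\Delta S^{\rm cg}+1-\ln2+o(1). \tag{5.3}
$$

The coarse-grained entropy then agrees with the quantum entropy up to a constant.

For the reduced state $\rho_f$ of the fast sector, write $S(\rho_f)=S(\rho)-S(s|f)$, where the last term is the conditional entropy. Both $\rho(T)$ and $\rho_0(T)$ have total entropy $S(\rho_\beta)$. Under $\mathcal H_0$, the fast state remains exactly $\rho_\beta$. Equation (4.9) and the second continuity statement give

$$
S(\rho_f(T))-S(\rho_\beta)=\tilde O(\epsilon). \tag{5.4}
$$

Although the fast bosons and partons carry an entropy of order $N^2$, its change tends to zero. This establishes the fourth assumption listed in Sec. 1.

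### 5.2 Screening of de Sitter curvature

We now adopt the gravitational conjecture of Ref. [6]. The entropies of the two sectors are added, and their increase is identified with that of the Gibbons–Hawking entropy $1/g$, whose initial value is $2N^2$. Equations (2.6), (5.1) and (5.4) then give

$$
\frac1{g(T)}\simeq2N^2+\frac12\ln\left[1+\frac{4\sigma_p^2T^2}{Z_M^2N^6\sigma_0^2}+\frac{0.0177}{Z_M^2\sigma_0^2}\left(\frac TN\right)^4\right]. \tag{5.5}
$$

With $\mathcal L_T=\ln[\sigma^2(T)/\sigma_0^2]$, this expression obeys Eq. (1.1). It contains no unknown noise or friction coefficient. The numerical constant uses the lapse $C_0$ of Ref. [6]. Readjusting that lapse to include the thermal pressure would change the constant, but none of the exponents.

The last term dominates for $T\gg T_*:=\max(N\sqrt{\sigma_0},\,\sigma_p/N)$. In this regime Eq. (5.5) gives

$$
\frac{dg}{d\ln T}=-2g^2, \tag{5.6}
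$$

whereas Brownian diffusion would give $-g^2/2$.

For $1<a<3/2$, this regime overlaps the range (4.5), in which the unitary evolution is controlled. For example, $a=4/3$ gives $N^{1/3}\ll T\ll N^{1/2}$, and Eq. (5.3) holds there as well. Within the Langevin description, Eq. (4.14) extends the result to $T\ll N$ and to other initial packets. These include the ground state of the untuned breathing mode, for which $\sigma_0\sim1/N$ and $T_*\sim\sqrt N$.

## 6 Summary and Conclusions

Given a junction satisfying Eq. (2.7), the following results hold for the quadratic model. They hold for the interacting model under (E1)–(E3).

1. *The low-frequency force is dominated by the horizon energy.* This follows from the exact identity (2.5). The relaxing part obeys Eq. (3.4), so chaos cannot supply short-memory noise of the strength assumed in Ref. [6].

2. *Entropy production requires neither force relaxation nor a flat direction.* Equation (5.1) holds for the unitary evolution in the range (4.5), with an error that vanishes as a power of $N$. Gaussian statistics follow from the extensivity of the free energy.

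3. *The entropy increase resides in the soft mode.* Its von Neumann entropy is given by Eq. (5.2), and the entropy of the fast sector is constant to the same accuracy.

4. *The screening history is calculable.* Under the entropy–area conjecture it is given by Eq. (5.5). The entropy–variance coefficient of Refs. [3,6] is retained, while the rate per unit $\ln T$ is four times the Brownian one.

## 7 Discussion and Outlook

### 7.1 Dependence on the horizon state

The $T^4$ term measures the energy variance. It is absent in a state of sharp energy, such as the geometric ground state of Ref. [17] with a definite parton energy. The state of the common horizon therefore determines whether this mechanism operates. By contrast, Eq. (3.2) holds in every stationary state, and the noise bound (3.4) applies whenever that state satisfies (E1).

### 7.2 Size of the effect and open problems

While the variance of $\varpi$ remains bounded, $\Delta S^{\rm cg}\le\ln(1/\sigma_0)+O(1)$. For initial widths that are powers of $N$, the fractional reduction of the cosmological constant is thus $O(N^{-2}\ln N)$. Equation (5.5) reaches this order. The same limit applies to Brownian spreading, so the entropy of one mode cannot explain the observed smallness of the cosmological constant.

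Three problems remain open. The equilibrium estimates for the interacting model should be established beyond leading order. The evolution after $T\sim N$ requires the nonlinear junction potential. Finally, we have not derived the response of the causal horizon to the entropy, and the step from Eq. (5.1) to Eq. (5.5) is still the conjecture of Ref. [6].

## Appendix A Equilibrium Estimates

Consider independent thermal oscillators with frequencies $\omega_n=\Omega\sqrt{\kappa_n}$, together with free thermal partons. This is the exact Gibbs state of the quadratic model, where $\kappa_n=k_n\ge4L^2/9$.

For the interacting model, it is the leading approximation about the stabilized sphere. In that case we take

$$
c(L^2+N)\le\kappa_n\le CN^2 . \tag{A.1}
$$

The term of order $N$ is the one-loop stiffness found in Ref. [15], under the smoothness and non-saturation assumptions made there. That reference also finds a factor $1/N$ for each further loop. Its calculation is at zero temperature, and we assume that the stabilization persists at $\beta=2\pi$.

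In either case, the $A_n$ are independent Gaussian variables with variances

$$
c_n=\frac{\coth(\beta\omega_n/2)}{2\sqrt{\kappa_n}}\le\frac1{2\sqrt{\kappa_n}}+\frac1{\beta\Omega\kappa_n}\le\frac{CN}{\kappa_n}. \tag{A.2}
$$

There are at most $4L+2$ modes at each $L$. Rotational invariance and Schur's lemma give

$$
\sum_a\langle A_a^2\rangle=\alpha^2\mathbf 1_N,\qquad\alpha^2=\frac1N\sum_nc_n\le C\ln N . \tag{A.3}
$$

For a polynomial $f$ of degree $d$ in Gaussian variables, $\|f\|_4\le3^{d/2}\|f\|_2$ [18]. It is therefore enough to bound the variances of $h_m$, $h_3$ and $h_4$.

**The dilatation generator.** It is a sum of independent centered terms $\mathcal D_n=\frac i2(a_n^{\dagger2}-a_n^2)$. Wick's theorem gives $\|\mathcal D_n\|_4\le C(\bar n_n+1)\le CN/L$, where $\bar n_n$ is the thermal occupation. Expanding the fourth moment of the sum,

$$
\|\mathcal D\|_4^2\le\sqrt3\sum_n\|\mathcal D_n\|_4^2\le CN^2\ln N .
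$$

**The mass term.** By Eq. (A.2),

$$
{\rm Var}\,h_m=2\Omega^2\sum_nc_n^2\le C\sum_LL^{-3}=O(1).
$$

This completes (E1) for the quadratic model.

**The cubic term.** Write $h_3=-\Omega s\sum t_{lmn}A_lA_mA_n$, with

$$
t_{lmn}={\rm Tr}\,[J_a,B_b^l][B_a^m,B_b^n].
$$

A single Wick contraction leaves a rotationally invariant linear form in $A$. It vanishes, because the only $K=0$ harmonic has been excluded. Since symmetrization does not increase the norm of a tensor,

$$
{\rm Var}\,h_3\le6\Omega^2s^2\sum_{lmn}c_lc_mc_n|t_{lmn}|^2 .
$$

The tensors $[J_a,B_b^l]$ are orthogonal for different $l$, with squared norm $L(L+1)$. Also $c_lL(L+1)\le CN$. Bessel's inequality therefore gives

$$
\sum_lc_l|t_{lmn}|^2\le CN\sum_{ab}\big\|[B_a^m,B_b^n]\big\|_{\rm HS}^2\le4CN\sum_{ab}{\rm Tr}\,(B_a^m)^2(B_b^n)^2 .
$$

Summing over $m,n$ with Eq. (A.3), we obtain ${\rm Var}\,h_3\le C\Omega^2s^2N^2\alpha^4\prec N$.

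**The quartic term.** Equations (A.1) and (A.2) imply $\max_nc_n=O(1)$. We also have $\Omega s^2=O(1)$. The Gaussian Poincaré inequality, followed by Hölder's inequality, gives

$$
{\rm Var}\,h_4\le\sum_nc_n\left\langle\left(\frac{\partial h_4}{\partial A_n}\right)^2\right\rangle\le C\max_a\langle{\rm Tr}\,A_a^6\rangle .
$$

For a centered Gaussian symmetric matrix $Z$, the noncommutative Khintchine inequality states that $\langle{\rm Tr}\,Z^{2q}\rangle\le(2q-1)^q\,{\rm Tr}\,\langle Z^2\rangle^q$ [19, Sec. 3.1]. It applies to Hermitian matrices through their real representation. Hence ${\rm Var}\,h_4\le CN\alpha^6\prec N$.

**The Yukawa term.** There are $N$ fermion flavors. At fixed $A$, the operator norm of $h_Y$ is at most

$$
ysN\,{\rm Tr}\,|\sigma_aA_a|\le2ysN^{3/2}\Big(\sum_nA_n^2\Big)^{1/2}.
$$

Since $ys=O(N^{-3/2})$, we find $\|h_Y\|_4\le C\sqrt N\alpha\prec\sqrt N$.

**The energy.** Each oscillator contributes

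$$
\ln\frac{\sinh(\beta\omega_n/2)}{\sinh((\beta-z)\omega_n/2)}-\frac{z\omega_n}2\coth\frac{\beta\omega_n}2
$$

to $\ln\langle e^{z\delta h}\rangle$. This is analytic and uniformly bounded for $|z|\le\beta/2$ and $0<\omega_n\le C$. The $2N^2$ parton levels have energies $O(1/N)$, and contribute $O(1)$ in total. Summing over the $O(N^2)$ oscillators proves the analyticity and the bound in (E2).

Using $\beta\omega_n/2\simeq3L/N$, the variance is

$$
\sigma_E^2\simeq\sum_n\frac{\omega_n^2}{4\sinh^2(\beta\omega_n/2)}\simeq\frac1{\beta^2}\int_0^N4L\,dL\,\frac{(3L/N)^2}{\sinh^2(3L/N)},
$$

which is Eq. (2.6). The expansion $\sinh^{-2}x=4\sum_{k\ge1}ke^{-2kx}$ evaluates the integral in that equation as $1.803-0.227\simeq1.576$, the two terms being the integral over the half-line and its tail beyond $x=3$.

Finally, in the quadratic model $k_n\ge4$ and $\lambda\ge3/4$, so $\lambda^2(k_n+2)-2>0$. The parton energy is $O(N)$, and Eq. (A.2) bounds the bosonic energy by a power of $N$. This proves (E3) for that model.

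## References

1. A. A. Starobinsky, "Stochastic de Sitter (inflationary) stage in the early universe," Lect. Notes Phys. **246** (1986) 107.
2. A. M. Polyakov, "De Sitter space and eternity," Nucl. Phys. B **797** (2008) 199, arXiv:0709.2899.
3. H. Kitamoto, Y. Kitazawa and T. Matsubara, "de Sitter duality and logarithmic decay of dark energy," Phys. Rev. D **101** (2020) 023504, arXiv:1908.02534.
4. T. Markkanen, "Decoherence can relax cosmic acceleration," arXiv:1609.01738.
5. J. Garriga and T. Tanaka, "Can infrared gravitons screen Λ?," Phys. Rev. D **77** (2008) 024021, arXiv:0706.0295.
6. C.-S. Chu, "Cosmological constant screening from quantum horizon chaos," arXiv:2611.32839.
7. C.-S. Chu, "Matrix model proposal for quantum gravity and the quantum mechanics of black holes," Phys. Rev. D **112** (2025) 066001, arXiv:2406.01466.
8. C.-S. Chu, "Quantum horizon tadpole and emergence of a de Sitter interior," arXiv:2608.21178.
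9. A. Barnett, D. Cohen and E. J. Heller, "Deformations and dilations of chaotic billiards, dissipation rate, and quasi-orthogonality of the boundary wavefunctions," Phys. Rev. Lett. **85** (2000) 1412, arXiv:nlin/0003018.
10. D. T. Son, "Vanishing bulk viscosities and conformal invariance of the unitary Fermi gas," Phys. Rev. Lett. **98** (2007) 020604.
11. T. Enss, "Bulk viscosity and contact correlations in attractive Fermi gases," arXiv:1904.12772.
12. S. Deffner, C. Jarzynski and A. del Campo, "Classical and quantum shortcuts to adiabaticity for scale-invariant driving," Phys. Rev. X **4** (2014) 021013.
13. P. Mazur, "Non-ergodicity of phase functions in certain systems," Physica **43** (1969) 533.
14. J. von Neumann, *Mathematical Foundations of Quantum Mechanics*, Princeton University Press (1955), Ch. VI.
15. C.-S. Chu, "Quantum stability of the fuzzy sphere black hole horizon," arXiv:2608.16374.
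16. A. Winter, "Tight uniform continuity bounds for quantum entropies: conditional entropy, relative entropy distance and energy constraints," Commun. Math. Phys. **347** (2016) 291, arXiv:1507.07775.
17. C.-S. Chu, "Spectral chaos from a fluctuating quantum horizon," arXiv:2609.15286.
18. S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press (1997), Ch. 5.
19. R. van Handel, "Structured random matrices," arXiv:1610.05200.
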